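\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{\textsc{Triple Ramification and Surfaces}\\ \textsc{with Many Triple Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small\textbf{Abstract.} For every $d\geq9$ divisible by $3$, we construct a surface of degree $d$ in $\PP^{3}$ with at least $\frac{5}{81}d^{2}(d-6)$ ordinary triple points and no other singularities. Asymptotically, this is five sixths of Wahl's upper bound.

\textbf{Keywords.} Triple point $\cdot$ Fermat cubic $\cdot$ Eckardt point $\cdot$ Latt\`es map

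\textbf{Mathematics Subject Classification.} 14J17 $\cdot$ 14J70}
\end{quote}

\section{Introduction}

We work over $\CC$, and $\omega$ denotes a primitive cube root of unity. An ordinary triple point of a surface in $\PP^{3}$ is a point of multiplicity $3$ whose projectivized tangent cone is a smooth cubic curve. We write $\mu_{3}(d)$ for the largest number of ordinary triple points on a surface of degree $d$ having no other singularities.

\medskip

Endra\ss, Persson, and Stevens \cite{EPS} studied this number, and found that $\mu_{3}(6)=10$ and $\mu_{3}(7)\geq16$. For large degrees, their sextic and an inequality of Wahl \cite{Wahl} give

\begin{thm}\label{known}
\textup{(A)} $\mu_{3}(d)\leq\frac{2}{27}d(d-1)^{2}$ for $d\geq7$;\\
\textup{(B)} $\mu_{3}(d)\geq\frac{5}{108}d^{3}$ for $d$ divisible by $6$.
\end{thm}

\begin{proof}
(A) This is the Miyaoka--Yau inequality for normal surfaces \cite{Wahl}, in the form recorded in \cite{EPS}.\\
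(B) Put a sextic with ten triple points in general position with respect to the coordinate tetrahedron, and replace the coordinates by their $e$-th powers. The new surface has degree $6e$ and $10e^{3}$ triple points.
\end{proof}

So the order of growth is cubic, and what remains is the constant.

\begin{question}\label{question}
What is the value of
\[
\limsup_{d\to\infty}\frac{\mu_{3}(d)}{d^{3}}\,?
\]
\end{question}

We know of no lower bound in the literature better than $5/108$. In section \ref{sec3}, theorem \ref{main} will raise it to $5/81$, while the upper bound is $2/27=6/81$. This answers question \ref{question} up to a factor of $6/5$. We do not determine the exact value. (See remark \ref{sixth}.) Our surfaces are pullbacks of the Fermat cubic by maps which are triply ramified over five of its Eckardt planes. These maps are assembled from rational functions of one variable, which section \ref{sec2} will provide. An explicit surface of degree $9$ and a short table are given in the appendix.

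Multiplying singularities by a ramified cover is an idea of Segre \cite{Segre} and Gallarati \cite{Gal}, and Hirano \cite{Hir} applied it with cubes to obtain cuspidal plane curves. Polynomials with few critical values were brought to the subject by Chmutov \cite{Chm}, and dessins d'enfants by Labs \cite{Labs}. In $\PP^{3}$, the classical cover is branched over the four faces of a tetrahedron. We gain a fifth plane by placing three of the planes in one pencil.

\section{\label{sec2}Rational Functions with Triple Ramification}

Let $(x:y)$ be coordinates on $\PP^{1}$, and let $\Theta$ be the set of the three points where $x^{3}+y^{3}=0$.

\begin{defn}
A morphism $f:\PP^{1}\to\PP^{1}$ of degree $m\geq3$ is \emph{admissible} if\\
(A) every point of $f^{-1}(\Theta)$ has ramification index $1$ or $3$;\\
(B) $f$ is unramified over the four points where $y(x^{3}-y^{3})=0$.\\
We denote by $n(f)$ the number of points of index $3$ in $f^{-1}(\Theta)$.
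\end{defn}

The Riemann--Hurwitz formula gives $n(f)\leq m-1$. Equality is attained by the classical Latt\`es maps of type $(3,3,3)$ \cite{Mil}, whose critical points are images of torsion points of an elliptic curve.

\begin{prop}\label{lattes}
If $m\geq3$ is the norm of an element $\alpha\in\ZZ[\omega]$, then there is an admissible $f$ of degree $m$ with $n(f)=m-1$.
\end{prop}

\begin{proof}
Let $E=\CC/\ZZ[\omega]$, and let $\pi:E\to\PP^{1}$ be the quotient by multiplication by $\omega$. It has index $3$ at the three points of $T=\ker(1-\omega)$, and is unramified elsewhere. Choose the coordinates so that $\pi(T)=\Theta$. Multiplication by $\alpha$ is unramified of degree $m$ and commutes with $\omega$, so there is a morphism $f$ of degree $m$ with $f\circ\pi=\pi\circ\alpha$. The ramification indices satisfy
\[
e_{f}(\pi(P))\,e_{\pi}(P)=e_{\pi}(\alpha P).
\]
As $\alpha T\subseteq T$, the critical points of $f$ are the images of the $3m-3$ points of $\alpha^{-1}(T)\setminus T$. There are $m-1$ such images, they all have index $3$, and they all lie over $\Theta$.
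\end{proof}

In the remaining degrees, we lose just one point.

\begin{prop}\label{strip}
For every $m\geq3$, there is an admissible $f$ of degree $m$ with $n(f)=m-2$.
\end{prop}

\begin{proof}
For $i\in\ZZ/3\ZZ$, let $\rho_{i}\in S_{m}$ be the product of the disjoint transpositions $(j,j+1)$ with $1\leq j\leq m-1$ and $j\equiv i$. Put $\sigma_{i}=\rho_{i}\rho_{i+1}$, so that $\sigma_{0}\sigma_{1}\sigma_{2}=1$. The orbits of $\sigma_{i}$ are the nonempty sets among
\[
\{j,j+1,j+2\}\cap\{1,\ldots,m\},\qquad j\equiv i\pmod 3.
\]
Hence $\sigma_{0},\sigma_{1},\sigma_{2}$ generate a transitive group. Together they have $m-2$ cycles of length $3$, given by $1\leq j\leq m-2$, and two cycles of length $2$, given by $j=0$ and $j=m-1$.

Now write these two transpositions as separate factors. We get five permutations with product $1$ which generate a transitive group. Three of them are products of disjoint $3$-cycles (possibly empty), and we assign them to the points of $\Theta$. The other two are transpositions, and we assign them to two further points where $y(x^{3}-y^{3})\neq0$. By Riemann's existence theorem \cite[chapter III, section 4]{Mir}, these are the local monodromies of a connected cover of $\PP^{1}$ of degree $m$, unramified elsewhere. Its total ramification is $2(m-2)+2=2m-2$, so it has genus $0$.
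\end{proof}

We also need a second function, for which only two fibers are prescribed. We call the coordinates on its target $(u:v)$.

\begin{prop}\label{second}
Let $m\geq3$, and let $\Sigma\subset\PP^{1}$ be a finite set containing neither $(0:1)$ nor $(1:0)$. Then there is a morphism $g:\PP^{1}\to\PP^{1}$ of degree $m$ such that\\
\textup{(A)} each of the fibers over $(0:1)$ and $(1:0)$ has $\lfloor m/3\rfloor$ points of index $3$, and its other points are unramified;\\
\textup{(B)} $g$ is unramified over $\Sigma$.
\end{prop}

\begin{proof}
Take coprime binary forms $U_{0},V_{0}$ of degree $m$, each with $\lfloor m/3\rfloor$ triple roots and otherwise simple roots. Then $g=(cU_{0}:V_{0})$ satisfies (A) for every $c\in\CC^{\times}$. Its critical values are those of $U_{0}/V_{0}$ multiplied by $c$, so (B) fails for only finitely many $c$.
\end{proof}

\section{\label{sec3}Pullbacks of the Fermat Cubic}

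Let $(x:y:u:v)$ be coordinates on $\PP^{3}$, put
\[
z=u-x,\qquad w=v-x,
\]
and let $S$ be the smooth surface defined by
\[
G(x,y,u,v)=x^{3}+y^{3}+z^{3}+w^{3}=0.
\]
Partial derivatives of $G$ will always refer to the coordinates $x,y,u,v$:
\[
G_{x}=3(x^{2}-z^{2}-w^{2}),\qquad G_{y}=3y^{2},\qquad G_{u}=3z^{2},\qquad G_{v}=3w^{2}.
\]
An Eckardt plane is a plane which cuts $S$ in three concurrent lines, and their common point is an Eckardt point. We will use the three Eckardt planes $(x:y)\in\Theta$, and the two Eckardt planes $u=0$ and $v=0$. The corresponding points are
\[
P_{j}=(1:-\omega^{j}:1:1)\quad(j=0,1,2),\qquad Q_{1}=(1:0:0:1),\qquad Q_{2}=(1:0:1:0).
\]

\begin{prop}\label{tangent}
Let $P=(x:y:u:v)$ be a point of $S$.\\
\textup{(A)} If $G_{u}=G_{v}=0$ at $P$, then $P$ is one of $P_{0},P_{1},P_{2}$.\\
\textup{(B)} If $G_{x}=G_{y}=0$ at $P$, then either $P$ is one of $Q_{1},Q_{2}$, or $uv\neq0$ and $9u^{2}-14uv+9v^{2}=0$.
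\end{prop}

\begin{proof}
(A) We have $z=w=0$, so $u=v=x$ and $x^{3}+y^{3}=0$.\\
(B) We have $y=0$, $z^{2}+w^{2}=x^{2}$, and $z^{3}+w^{3}=-x^{3}$. If $x=0$, these equations force $z=w=0$, which is impossible. So let $x=1$ and $\sigma=z+w$. Then $zw=(\sigma^{2}-1)/2$, and
\[
-1=z^{3}+w^{3}=\sigma(1-zw)=\frac{\sigma(3-\sigma^{2})}{2},
\]
that is, $(\sigma+1)^{2}(\sigma-2)=0$. If $\sigma=-1$, then $\{z,w\}=\{-1,0\}$, which gives $Q_{1}$ and $Q_{2}$. If $\sigma=2$, then $zw=3/2$, so $u+v=4$, $uv=9/2$, and $u^{2}+v^{2}=7$.
\end{proof}

Next we consider the lines along which a plane of the pencil $(x:y)$ meets a plane of the pencil $(u:v)$. Let $\Delta(x,y;u,v)$ be the discriminant of the binary cubic form
\[
(\lambda,\nu)\mapsto G(\lambda x,\lambda y,\nu u,\nu v).
\]
It is homogeneous in $(x,y)$ and in $(u,v)$ separately.

\begin{prop}\label{edge}
If $y\neq0$, then $\Delta(x,y;0,1)\neq0$ and $\Delta(x,y;1,0)\neq0$.
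\end{prop}

\begin{proof}
In both cases the cubic form equals $(\lambda y)^{3}+(\nu-\lambda x)^{3}$. This is the sum of the cubes of two independent linear forms, so its roots are distinct.
\end{proof}

Fix an admissible $f$ of degree $m$. Let $\Sigma$ consist of the roots $(u:v)$ of
\[
(u-v)(u^{3}+v^{3})(9u^{2}-14uv+9v^{2}),
\]
together with the roots of $\Delta(x,y;u,v)$ for all critical values $(x:y)$ of $f$. These critical values have $y\neq0$, so by proposition \ref{edge}, the set $\Sigma$ is finite and contains neither $(0:1)$ nor $(1:0)$. Choose $g$ of degree $m$ as in proposition \ref{second}, and write
\[
f=(X(s,t):Y(s,t)),\qquad g=(U(p,q):V(p,q)),
\]
with pairs of coprime forms of degree $m$. Then
\[
\phi:\PP^{3}\to\PP^{3},\qquad(s:t:p:q)\mapsto(X:Y:U:V)
\]
is a finite morphism. With $Z=U-X$ and $W=V-X$, the pullback of $S$ is the surface $S_{f,g}$ of degree $3m$ defined by
\[
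F=G(X,Y,U,V)=X^{3}+Y^{3}+Z^{3}+W^{3}=0.
\]

\begin{thm}\label{locate}
Let $R=(s:t:p:q)$ be a point at which all partial derivatives of $F$ vanish. Then one of the following holds:\\
\textup{(A)} $\phi(R)\in\{P_{0},P_{1},P_{2}\}$, and $f$ has index $3$ at $(s:t)$;\\
\textup{(B)} $\phi(R)\in\{Q_{1},Q_{2}\}$, and $g$ has index $3$ at $(p:q)$.
\end{thm}

\begin{proof}
Let $(x,y,u,v)$ be the value of $(X,Y,U,V)$ at a representative of $R$. By Euler's identity, it defines a point of $S$. Let $J_{1}$ and $J_{2}$ be the Jacobian matrices of $(X,Y)$ and $(U,V)$ at this representative. The chain rule gives
\[
(G_{x},G_{y})J_{1}=0,\qquad(G_{u},G_{v})J_{2}=0.
\]
The matrix $J_{1}$ is singular exactly when $(s,t)=(0,0)$ or $(s:t)$ is a critical point of $f$, and likewise for $J_{2}$ and $g$. Since $S$ is smooth, the two row vectors are not both zero.

Suppose that $(G_{u},G_{v})=0$. Then $J_{1}$ is singular, and $\phi(R)=P_{j}$ for some $j$ by proposition \ref{tangent}. Hence $(s:t)$ is a critical point of $f$ over $\Theta$, and (A) holds.

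Suppose that $(G_{x},G_{y})=0$. Then $J_{2}$ is singular, and $(u,v)\neq(0,0)$ by proposition \ref{tangent}. Hence $(p:q)$ is a critical point of $g$, so $(u:v)\notin\Sigma$. The same proposition now shows that $\phi(R)$ is $Q_{1}$ or $Q_{2}$, and (B) holds.

Finally, suppose that both row vectors are nonzero, so that both matrices are singular. We rule out the three possibilities.

If $(s,t)=(0,0)$, then $x=y=0$, and $G=0$ reads $u^{3}+v^{3}=0$. Thus $g$ has a critical value in $\Sigma$, contrary to its choice.

If $(p,q)=(0,0)$, then $u=v=0$, and $G=0$ reads $y^{3}-x^{3}=0$. But an admissible $f$ has no critical value there.

Otherwise $(x:y)$ is a critical value of $f$, and $(u:v)$ is a critical value of $g$. By Euler's identity,
\[
m(xG_{x}+yG_{y})=sF_{s}+tF_{t}=0,\qquad m(uG_{u}+vG_{v})=pF_{p}+qF_{q}=0.
\]
So the cubic form $G(\lambda x,\lambda y,\nu u,\nu v)$ has vanishing gradient at $(\lambda,\nu)=(1,1)$, and $\Delta(x,y;u,v)=0$. Again $g$ would have a critical value in $\Sigma$.
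\end{proof}

\begin{thm}\label{count}
The singular points of $S_{f,g}$ are all ordinary triple points, and their number is
\[
m^{2}\left(n(f)+2\left\lfloor\frac{m}{3}\right\rfloor\right).
\]
\end{thm}

\begin{proof}
Let $R$ be any point satisfying (A) or (B) of theorem \ref{locate}. We will write
\[
F=\epsilon_{1}L_{1}^{3}+\epsilon_{2}L_{2}^{3}+\epsilon_{3}L_{3}^{3},
\]
where the forms $\epsilon_{i}$ do not vanish at $R$, and the forms $L_{i}$ vanish at $R$ with independent differentials. These differentials kill the radial direction, so the $L_{i}$ restrict to local coordinates in an affine chart around $R$. In these coordinates the tangent cone is a diagonal cubic with nonzero coefficients, and $R$ is an ordinary triple point.

(A) Let $\ell(s,t)$ be a nonzero linear form vanishing at $R$. Since $f$ has index $3$ at $(s:t)$, we have $X^{3}+Y^{3}=\epsilon\ell^{3}$ with $\epsilon(R)\neq0$. Thus
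\[
F=\epsilon\ell^{3}+Z^{3}+W^{3},
\]
and $Z,W$ vanish at $R$. As $g$ is unramified over $(1:1)$, the differentials $dU,dV$ form a basis of the span of $dp,dq$. Modulo $ds,dt$, they agree with $dZ,dW$. So $d\ell,dZ,dW$ are independent.

(B) By symmetry, let $\phi(R)=Q_{1}$. At $R$ we then have $Y=U=W=0$ and $X=V=-Z\neq0$. Let $\ell(p,q)$ be a nonzero linear form vanishing at $R$. It divides $U$ exactly three times, and
\[
X^{3}+Z^{3}=U(X^{2}-XZ+Z^{2}),
\]
where the last factor takes the value $3X^{2}\neq0$ at $R$. Thus
\[
F=\epsilon\ell^{3}+Y^{3}+W^{3},\qquad\epsilon(R)\neq0.
\]
As $f$ is unramified over $y=0$, the differentials $dX,dY$ form a basis of the span of $ds,dt$. The vector $(p,q)$ is killed by $d\ell$, while $dV$ sends it to $mV\neq0$. So $d\ell,dV$ form a basis of the span of $dp,dq$. It follows that $d\ell$, $dY$, and $dW=dV-dX$ are independent.

It remains to count. Let $P=(x:y:u:v)$ with $(x,y)\neq(0,0)$ and $(u,v)\neq(0,0)$. Choose $a\in f^{-1}(x:y)$ and $b\in g^{-1}(u:v)$. The points with $(s:t)=a$ and $(p:q)=b$ form a copy of $\CC^{\times}$. The morphism $\phi$ sends it to the analogous copy of $\CC^{\times}$ through $P$ by an $m$-th power map. So exactly $m$ of these points lie over $P$.

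In case (A), there are altogether $n(f)$ choices for $a$. Each determines $P_{j}$, and leaves $m$ choices for $b\in g^{-1}(1:1)$. This gives $m^{2}n(f)$ points. In case (B), for each of $Q_{1}$ and $Q_{2}$, there are $m$ choices for $a\in f^{-1}(1:0)$ and $\lfloor m/3\rfloor$ choices for $b$. This gives $2m^{2}\lfloor m/3\rfloor$ points. By theorem \ref{locate}, the gradient of $F$ vanishes nowhere else. In particular, $S_{f,g}$ is reduced and irreducible.
\end{proof}

Combining the two sections, we arrive at our main result.

\begin{thm}\label{main}
For every $m\geq3$,
\[
\mu_{3}(3m)\geq m^{2}\left(m-2+2\left\lfloor\frac{m}{3}\right\rfloor\right),
\]
and $m-2$ can be replaced by $m-1$ if $m$ is a norm from $\ZZ[\omega]$. In particular,
\[
\mu_{3}(d)\geq\frac{5}{81}d^{2}(d-6)
\]
for every $d\geq9$ divisible by $3$.
\end{thm}

\begin{proof}
Apply theorem \ref{count} to the functions of propositions \ref{strip} and \ref{lattes}. Since $\lfloor m/3\rfloor\geq(m-2)/3$, the number of triple points is at least $\frac{5}{3}m^{2}(m-2)$, and we substitute $m=d/3$.
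\end{proof}

\begin{cor}
\[
\frac{5}{81}\leq\limsup_{d\to\infty}\frac{\mu_{3}(d)}{d^{3}}\leq\frac{6}{81}.
\]
\end{cor}

\begin{proof}
This follows from theorem \ref{main} and theorem \ref{known}(A).
\end{proof}

\begin{rem}\label{sixth}
Each of our five Eckardt planes contributes $d^{3}/81+O(d^{2})$ triple points. A function of degree $m$ has enough ramification for three such planes, so a third Eckardt plane in the pencil $(u:v)$ would bring the count up to Wahl's constant. Proposition \ref{tangent}(B) shows that there is none: the Eckardt points of $S$ are those where two of $x,y,z,w$ vanish, and the two remaining points of tangency have $xzw\neq0$. We do not know whether $2/27$ can be approached in some other way.
\end{rem}

\section{Appendix: Small Degrees}

For $m=3$, we may take
\[
X=s^{3}+t^{3},\qquad Y=-\omega s^{3}-\omega^{2}t^{3},\qquad U=p^{3},\qquad V=q^{3}.
\]
The critical values of $f$ are $(1:-\omega)$ and $(1:-\omega^{2})$, so $f$ is admissible with $n(f)=2$. Those of $g$ are $(0:1)$ and $(1:0)$. Hence theorem \ref{count} applies. In this degree only four planes take part, and $\phi$ is a cover of the classical kind.

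\begin{prop}
The surface
\[
3s^{3}t^{3}\left((1-\omega)s^{3}+(1-\omega^{2})t^{3}\right)+(p^{3}-s^{3}-t^{3})^{3}+(q^{3}-s^{3}-t^{3})^{3}=0
\]
of degree $9$ has $36$ ordinary triple points and is smooth elsewhere. Each coordinate plane contains nine of them:
\[
\begin{cases}
s=0, & p^{3}=q^{3}=t^{3},\\
t=0, & p^{3}=q^{3}=s^{3},\\
p=0, & s^{3}=-\omega t^{3},\ q^{3}=(1-\omega)t^{3},\\
q=0, & s^{3}=-\omega t^{3},\ p^{3}=(1-\omega)t^{3}.
\end{cases}
\]
\end{prop}

\begin{proof}
The first summand is $X^{3}+Y^{3}$. The first two rows are case (A) of theorem \ref{locate}, and the last two are case (B).
\end{proof}

The table compares our surfaces with the two earlier bounds.
\[
\begin{array}{l|rrrrrrrr}
d & 9 & 12 & 15 & 18 & 21 & 24 & 27 & 36\\ \hline
\text{lower bound, theorem \ref{known}(B)} & & 80 & & 270 & & 640 & & 2160\\
\text{lower bound, theorem \ref{main}} & 36 & 80 & 125 & 288 & 490 & 640 & 1134 & 2736\\
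\text{upper bound, theorem \ref{known}(A)} & 42 & 107 & 217 & 385 & 622 & 940 & 1352 & 3266
\end{array}
\]

\end{document}
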